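\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\CT{\operatorname{CT}}
\def\si{\sigma}
\def\ep{\varepsilon}
\def\bv{\mathbf v}
\def\bz{\mathbf z}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\av#1{\langle#1\rangle}

\begin{document}
\title[Ising series modulo prime powers]
{Ising model series and related sequences modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the high-temperature series of the Ising model on any
periodic lattice, in any dimension, with or without a magnetic field,
are algebraic modulo every power of~$2$. Guttmann and Maillard had
obtained this for the zero-field susceptibility of the square lattice
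from its exact form factor expansion. On $\Z^d$ with $d\ge2$, the
magnetisation, as a series in temperature and field, is algebraic modulo
$m$ if and only if $m$ is a power of~$2$. For the simple cubic lattice we
express the $n$-th susceptibility coefficient modulo~$16$ through two
binary digits of~$n$. We also treat the monomer--dimer model, and we prove
that Tutte's series for $q$-coloured triangulations is algebraic modulo
every prime power for every integer~$q$, as suggested by computations of
Guttmann, Jensen, Maillard and Pantone.
\end{abstract}
\maketitle

\section{Introduction}

The {\it Ising model} on a graph gives to a configuration of spins
$\si_x=\pm1$ the weight
\begin{equation}\label{eq:weight}
\prod_{\text{edges }xy}(1+v\si_x\si_y)\prod_{\text{vertices }x}(1+t\si_x),
\end{equation}
where $v$ and $t$ are the hyperbolic tangents of the coupling and of the
field. On an infinite lattice, the expected value of a spin is a series
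$M(v,t)\in\Z[t][[v]]$, the {\it magnetisation}. Its coefficient of $t$ is
the zero-field {\it susceptibility} $\chi(v)$. For the simple cubic
lattice (cf.\ \cite{SGRW}),
\begin{equation}\label{eq:chi}
\chi(v)=\sum_{n\ge0}a_nv^n=1+6v+30v^2+150v^3+726v^4+3510v^5+\cdots.
\end{equation}
No closed form is known for this series, nor for $M(v,t)$ on the square
lattice.

Guttmann and Maillard \cite{GM} discovered that the zero-field
susceptibility of the {\it square} lattice becomes algebraic modulo powers
of~$2$. Their explanation depends on the exact solution of that model: in
the form factor expansion of Wu, McCoy, Tracy and Barouch \cite{WMTB}
every term is a diagonal of a rational function, and only finitely many
terms survive modulo~$2^k$. Guttmann, Jensen, Maillard and Pantone
\cite{GJMP} went on to ask which non-holonomic series with integer
coefficients are algebraic modulo prime powers. They examined two test
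cases. For the square lattice susceptibility, $5043$ coefficients revealed
no algebraic equation modulo an odd prime. For Tutte's series of
$q$-coloured triangulations, studied for $q=4$ in \cite{BM}, they found
such equations by computer for various $q$ and various primes
\cite[Sec.~2.1]{GJMP}. In three dimensions, the closest work known to us
is that of Li, Li, Qi and Sun \cite{LLQS}, who use the fact that the
high-temperature polynomial of the cubic lattice is given by a determinant
modulo~$2$.

Our purpose is to show that the phenomenon of \cite{GM} does not require
an exact solution, and to find its range of validity. Our lifting procedure parallels the one
by which Krattenthaler and M\"uller \cite{KM} determined the Motzkin
numbers modulo powers of~$2$ (see also \cite{KKM}). One solves a functional
equation modulo~$2$ by means of a basic series, builds from this series a
ring that is closed under the operations occurring in the equation, and
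gains one power of~$2$ at a time by solving a linear equation in that
ring. The Ising series are not known to satisfy any single equation to
which this could be applied. We work instead with the infinite system of
Callen's identities \cite{Ca}, which links all correlation functions. The
point is that this system is {\it linear modulo}~$2$. The role of the basic
series is then taken by the generating function for walks on the lattice.
The resulting recursion trades a factor~$2$ for a few additional spins. In
this it resembles Valiant's algorithm \cite{Va} for the permanent of a
finite matrix modulo~$2^k$.

The first main result, Theorem~\ref{thm:Ising}, says that on every periodic
lattice all correlations, the magnetisation and the susceptibility are
algebraic modulo every power of~$2$. In particular, $a_n$ modulo~$2^k$ is
computed by a finite automaton from the binary digits of~$n$.
Theorem~\ref{thm:16} makes this explicit for the modulus~$16$. The second
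main result, Theorem~\ref{thm:odd}, is a converse: on $\Z^d$, $d\ge2$, the
series $M(v,t)$ is transcendental modulo every odd prime. The question is
thereby settled for the full equation of state, for all moduli.
Theorem~\ref{thm:Tutte} settles it for Tutte's series. We do {\it not}
decide whether the single coefficient $\chi(v)$ of $M(v,t)$ is algebraic
modulo an odd prime. That part of the problem in \cite{GJMP} remains open.

\medskip
Section~\ref{sec:CT} introduces the ring in which we work, and
Section~\ref{sec:method} contains the lifting procedure. It is applied to
the Ising model in Section~\ref{sec:Ising}. Sections~\ref{sec:16}
and~\ref{sec:extr} deal with the cubic lattice modulo~$16$, and
Section~\ref{sec:odd} with odd moduli. Monomer--dimer systems and coloured
triangulations are the subject of Section~\ref{sec:further}.

\section{Constant terms modulo prime powers}\label{sec:CT}

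Congruences between series are meant coefficientwise. Let
$\bv=(v_1,\dots,v_r)$, and let $p$ be a prime. For
$\mathbf i\in\{0,\dots,p-1\}^r$ put
$$
\Lambda_{\mathbf i}\sum_{\mathbf n}f_{\mathbf n}\bv^{\mathbf n}
=\sum_{\mathbf n}f_{p\mathbf n+\mathbf i}\,\bv^{\mathbf n}.
$$
We call $F\in\Z[[\bv]]$ {\it algebraic modulo} $p^k$ if repeated
application of these operators to $F$ produces only finitely many series
modulo~$p^k$. Equivalently, the coefficients of $F$ modulo~$p^k$ are
computed by a finite automaton from the base~$p$ digits of the exponents.
We call $F$ algebraic modulo~$m$ if it is so modulo each prime power
dividing~$m$. The name is justified by the following two theorems, due to
Christol \cite{Ch} and to Denef and Lipshitz \cite{DL}.

\begin{enumerate}
\item[(A)] $F$ is algebraic modulo~$p$ if and only if its reduction is
algebraic over $\F_p(\bv)$.
\item[(B)] If $F\in\Z[[\bv]]$ is algebraic over $\mathbb Q(\bv)$, then it is
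algebraic modulo every prime power.
\end{enumerate}

Let $\mathcal F$ be the ring of fractions $P/Q$, where $P$ and $Q$ have
integer coefficients, are polynomials in $\bv$ and Laurent polynomials in
finitely many auxiliary variables $\bz=(z_1,z_2,\dots)$, and
$Q|_{\bv=0}=1$. We expand these fractions in powers of~$\bv$, and write
$\CT$ for the constant term with respect to~$\bz$. The subring of fractions
that do not involve $\bz$ is denoted by~$\mathcal R$. The next lemma is
well known (cf.\ \cite{DL,RY}).

\begin{lemma}\label{lem:CT}
If $R\in\mathcal F$, then $\CT R$ is algebraic modulo every prime power.
\end{lemma}

\begin{proof}
Write $R=P/Q=N/D$ with $D=Q^{p^{k-1}}$. Since
$D^p\equiv D(\bz^p,\bv^p)\pmod{p^k}$, we have
$$
\Lambda_{\mathbf i}\CT\frac ND\equiv
\CT\frac{\Lambda_{\mathbf i}(ND^{p-1})}D\pmod{p^k},
$$
where on the right the operator acts on the variables $\bz$ as well, with
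digit~$0$. If all exponents in $N$ and $D$ are at most $b$ in absolute
value, then so are those in $\Lambda_{\mathbf i}(ND^{p-1})$. There are
finitely many such numerators modulo~$p^k$.
\end{proof}

Now let $V=\Z^d\times\{1,\dots,s\}$, with $\Z^d$ acting by translation. We
call $\bx$ the position and $i$ the type of the point $(\bx,i)$. A function
$f:V^n\to\Z[[\bv]]$ is {\it admissible} if, for each choice of the types of
its arguments, it is a finite sum of terms
\begin{equation}\label{eq:adm}
\CT\big(R\,\bz^{L_1\bx_1+\dots+L_n\bx_n}\big),
\end{equation}
with $R\in\mathcal F$ and integer matrices $L_1,\dots,L_n$ that do not
depend on the positions $\bx_1,\dots,\bx_n$. A {\it kernel} is a translation
invariant function $G:V^2\to\Z[[\bv]]$ for which all the series
$$
\widehat G_{ij}(z_1,\dots,z_d)=
\sum_{\by\in\Z^d}G\big((0,i),(\by,j)\big)\bz^{\by}
$$
lie in $\mathcal F$. The Kronecker delta is an example.

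\begin{lemma}\label{lem:adm}
{\em(1)} Kernels are admissible, and so are products and $\mathcal R$-linear
combinations of admissible functions.

{\em(2)} An admissible function stays admissible if each argument is
replaced by a point of fixed type whose position is a fixed translate of
that of one of the variables.

{\em(3)} If $G$ is a kernel and $f$ is admissible, then so is
$$
(x_1,\dots,x_n)\mapsto\sum_{y\in V}G(x_1,y)f(y,x_2,\dots,x_n).
$$
\end{lemma}

\begin{proof}
We have $G((\bx,i),(\by,j))=\CT(\widehat G_{ij}\bz^{\bx-\by})$. Two terms
\eqref{eq:adm} are multiplied by giving them disjoint sets of auxiliary
variables. This proves~(1), and (2) is clear from \eqref{eq:adm}. The sum in
(3) converges $\bv$-adically. If $x_1$ has type~$i$, summation over the
points $y$ of type~$j$ replaces $R$ in \eqref{eq:adm} by
$R\,\widehat G_{ij}(\bz^{\mathbf l_1},\dots,\bz^{\mathbf l_d})$, where
$\mathbf l_1,\dots,\mathbf l_d$ are the columns of~$L_1$. This fraction is
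again in~$\mathcal F$.
\end{proof}

\section{The method}\label{sec:method}

Fix $\ep\in\{0,1\}$. Consider the commutative $\Z[[\bv]]$-algebra with
generators $\xi_x$, $x\in V$, and relations $\xi_x^2=\ep$. It has the basis
$\xi_S=\prod_{x\in S}\xi_x$, where $S$ runs over the finite subsets of~$V$.
Let $\av{\,\cdot\,}$ be a linear form on this algebra with $\av1=1$. We
assume that for each $x\in V$ there is a polynomial $T_x$ in the $\xi_y$,
$y\ne x$, with coefficients in $\mathcal R$, that the family $(T_x)$ is
compatible with translations, and that
\begin{equation}\label{eq:cond}
\av{\xi_xF}=\av{T_xF}\quad\text{whenever $F$ does not involve $\xi_x$.}
\end{equation}
The essential hypothesis is that $T_x$ has degree at most one modulo~$2$:
\begin{equation}\label{eq:lin}
T_x=b_x+\sum_ya(x,y)\xi_y+2P_x,\qquad a(x,y)|_{\bv=0}=0.
\end{equation}
Here $b_x$, the $a(x,y)$ and the coefficients of the polynomial $P_x$ lie
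in $\mathcal R$, the sum is finite, and all are chosen compatibly with
translations.

\begin{proposition}\label{prop:method}
Under these assumptions, for all $k,n\ge0$ the function
$$
C_n(x_1,\dots,x_n)=\av{\xi_{x_1}\cdots\xi_{x_n}}
$$
is congruent modulo~$2^k$ to an admissible function.
\end{proposition}

\begin{proof}
By \eqref{eq:cond}, applied to $F=\xi_S$ if $y\notin S$, and to
$F=T_y\xi_{S\setminus y}$ if $y\in S$, we have
\begin{equation}\label{eq:SD}
\av{(\xi_y-T_y)\xi_S}=
\begin{cases}
0,&y\notin S,\\
\av{(\ep-T_y^2)\xi_{S\setminus y}},&y\in S.
\end{cases}
\end{equation}
Squaring \eqref{eq:lin} gives $\ep-T_y^2=c_y+2Q_y$, where $Q_y$ is a
polynomial over $\mathcal R$ and
$c_y=\ep-b_y^2-\ep\sum_{y'}a(y,y')^2\in\mathcal R$.

View $a$ as a $V\times V$ matrix and put $G=\sum_{j\ge0}a^j$. This is a
kernel, because the $s\times s$ matrix $\widehat G$ is the inverse of
$1-\widehat a$, whose determinant equals $1$ at $\bv=0$. We insert
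\eqref{eq:lin} in \eqref{eq:SD}, multiply by $G(x,y)$, and sum over~$y$. As
$G(1-a)=1$, we obtain, for every $x\in V$,
\begin{multline}\label{eq:rec}
\av{\xi_x\xi_S}=\Big(\sum_{y\in V}G(x,y)b_y\Big)\av{\xi_S}
+\sum_{y\in S}G(x,y)c_y\av{\xi_{S\setminus y}}\\
+2\sum_{y\in S}G(x,y)\av{Q_y\xi_{S\setminus y}}
+2\sum_{y\in V}G(x,y)\av{P_y\xi_S}.
\end{multline}

We now use induction on~$k$, and for fixed $k$ induction on~$n$. The cases
$k=0$ and $n=0$ are trivial. Divide $V^n$ into classes according to which
coordinates are equal. The indicator function of a class is a polynomial in
Kronecker deltas, hence admissible. So it suffices to find, for each class,
an admissible function that agrees with $C_n$ modulo~$2^k$ on that class.

If two coordinates are equal, then $C_n$ is $\ep$ times $C_{n-2}$ of the
others. If all are distinct, we use \eqref{eq:rec} with $x=x_1$ and
$S=\{x_2,\dots,x_n\}$. The first line involves only $C_{n-1}$ and
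$C_{n-2}$. In the second line, once the type of $y$ is fixed, each bracket
is an $\mathcal R$-linear combination of finitely many functions $C_{n'}$,
evaluated at fixed translates of $y$ and at the~$x_i$. Here $n'$ may
exceed~$n$, but these functions are needed only modulo~$2^{k-1}$. The
induction hypothesis and Lemma~\ref{lem:adm} finish the proof.
\end{proof}

All steps in this proof and in that of Lemma~\ref{lem:CT} are effective.

\section{The Ising model}\label{sec:Ising}

A {\it periodic lattice} is a simple graph on $V$ with finite degrees that
is invariant under translations. For a finite set $B\subset V$, fix the
spins outside $B$ to be~$+1$, and let $\av{\,\cdot\,}_B$ be the expectation
for the weight \eqref{eq:weight}, taken over the vertices of $B$ and the
edges meeting~$B$. The total weight is $2^{|B|}$ times an element of
$1+v\Z[v,t]$, and so $\av{\si_S}_B\in\Z[t][[v]]$.

Put $W_x^{\pm}=(1\pm t)\prod_{y\sim x}(1\pm v\si_y)$, where $y$ runs over
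the neighbours of~$x$. Summing first over a single spin $\si_x$, $x\in B$,
gives Callen's identity \cite{Ca}:
\begin{equation}\label{eq:Callen}
\av{\si_xF}_B=\av{T_xF}_B,\qquad T_x=\frac{W_x^+-W_x^-}{W_x^++W_x^-},
\end{equation}
for all $F$ not involving $\si_x$. Here $T_x$ is a polynomial in the
neighbouring spins with coefficients in $\Z[t][[v]]$, and
$T_x\equiv t\pmod v$. By induction on $n$, and then on $|S|$, it follows that
the coefficient of $v^n$ in $\av{\si_S}_B$ is the same for all $B$
containing a certain finite set. We write $\av{\si_S}$ for the limit. It
satisfies \eqref{eq:cond} and has all the symmetries of the lattice. For a
fixed vertex $o$ we put
$$
M(v,t)=\av{\si_o},\qquad\chi(v)=\frac{\partial M}{\partial t}(v,0).
$$

\begin{lemma}\label{lem:lin}
The polynomials $T_x$ in \eqref{eq:Callen} have the form \eqref{eq:lin},
with $\bv=(v,t)$, $\ep=1$ and $\xi_x=\si_x$.
\end{lemma}

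\begin{proof}
We work in the $\mathcal R$-algebra generated by the spins adjacent to~$x$.
It is free of finite rank. Hence an element that equals $1$ at $v=t=0$ is
invertible, as is seen from the determinant of multiplication by it. We have
$$
\frac{W_x^-}{W_x^+}=\Big(1-\frac{2t}{1+t}\Big)
\prod_{y\sim x}\Big(1-2\,\frac{v\si_y-v^2}{1-v^2}\Big)=1-2\eta,
$$
where $\eta$ vanishes at $v=t=0$ and
$$
\eta\equiv\ell:=\frac t{1+t}+\sum_{y\sim x}\frac{v\si_y-v^2}{1-v^2}\pmod2.
$$
Since $\si_y^2=1$, the square $\ell^2$ is congruent modulo~$2$ to an element
$\kappa\in\mathcal R$ that vanishes at $v=t=0$. Therefore
$$
T_x=\frac\eta{1-\eta}=\frac{\eta+\eta^2}{1-\eta^2}
\equiv\frac{\ell+\kappa}{1-\kappa}\pmod2.
$$
The right-hand side has degree one in the spins, and the coefficient of each
spin is divisible by~$v$.
\end{proof}

\begin{theorem}\label{thm:Ising}
On every periodic lattice, each correlation $\av{\si_S}\in\Z[[v,t]]$ is
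algebraic modulo every power of~$2$. The same holds for all its partial
derivatives and for their values at $t=0$. In particular, it holds for
$M(v,t)$ and for $\chi(v)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lin} and Proposition~\ref{prop:method}, for every $k$
there is $R\in\mathcal F$ with $\av{\si_S}\equiv\CT R\pmod{2^k}$. The ring
$\mathcal F$ is stable under differentiation and under the substitution
$t=0$. Now apply Lemma~\ref{lem:CT}.
\end{proof}

\begin{remark}
The theorem covers the internal energy, which is a sum of correlations
$\av{\si_x\si_y}$, and all higher susceptibilities. The proof is unchanged if
each translation class of edges has its own variable. In contrast to
\cite{KM}, we do not claim that one series in $v$ generates the answers for
all moduli~$2^k$.
\end{remark}

\section{The susceptibility of the cubic lattice modulo $16$}\label{sec:16}

In this section and the next the lattice is $\Z^3$ and $o=0$. Put
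$w=v/(1+v^2)$, and let $e_j$ be the $j$-th elementary symmetric function of
the six spins adjacent to~$0$. At $t=0$, the polynomial $T_0$ is symmetric
and odd, so that
$$
T_0=A_1e_1+A_3e_3+A_5e_5.
$$
If four, five or six of these spins are $+1$, then $(e_1,e_3,e_5)$ equals
$(2,-4,2)$, $(4,0,-4)$ or $(6,20,6)$, and $T_0$ equals $2w$, $4w/(1+4w^2)$ or
$(6w+8w^3)/(1+12w^2)$, respectively. Solving the three equations, we find
$$
A_3=-\frac{2w^3}{1+12w^2},\qquad
A_5=\frac{16w^5}{(1+4w^2)(1+12w^2)},\qquad A_1=w+2A_3-A_5.
$$
In particular,
\begin{equation}\label{eq:A}
A_1\equiv w-4w^3,\quad 8A_3\equiv0,\quad12A_3\equiv8w^3,\quad
A_5\equiv0\pmod{16}.
\end{equation}
Let $g(x)$ be the generating function for walks from $0$ to $x$ in which
every step has weight~$A_1$.

\begin{proposition}\label{prop:16}
We have
$$
\chi(v)\equiv\frac1{g(0)(1-6A_1)}+8v^2w^3\pmod{16}.
$$
\end{proposition}

\begin{proof}
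Let $c=\av{1-T_0^2}|_{t=0}$, and define two $\Z[[v]]$-linear forms by
$$
L_1(\si_S)=\frac{\partial}{\partial t}\av{\si_S}\Big|_{t=0},\qquad
L_2(\si_S)=\sum_yg(y)\av{\si_y\si_S}\big|_{t=0}.
$$
At $t=0$ we have $\partial T_0/\partial t=1-T_0^2$. Differentiating
$M=\av{T_0}$ therefore gives
\begin{equation}\label{eq:one}
(1-6A_1)\chi=c+A_3L_1(e_3)+A_5L_1(e_5).
\end{equation}
Next we take \eqref{eq:SD} with $S=\{0\}$ and $t=0$, multiply by $g(y)$, and
sum over~$y$. Using translation invariance and $g(-y)=g(y)$, we get
\begin{equation}\label{eq:two}
1=c\,g(0)+A_3L_2(e_3)+A_5L_2(e_5).
\end{equation}

Both forms are invariant under the symmetries of the cube. The twenty
monomials of $e_3$ fall into an orbit of size~$8$ and an orbit of size~$12$.
The latter is that of $F=\si_\alpha\si_{-\alpha}\si_\beta$, where $\alpha$ and
$\beta$ are orthogonal unit vectors. By \eqref{eq:A},
$$
A_3L_i(e_3)+A_5L_i(e_5)\equiv8w^3L_i(F)\pmod{16},\qquad i=1,2.
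$$
So we need $L_i(F)$ only modulo~$2$, and the first line of \eqref{eq:rec}
suffices.

At $t=0$ we have, modulo~$2$, $b_y\equiv0$, $c_y\equiv1$ and
$G(x,y)\equiv g(x-y)$. Hence $\av{\si_yF}$ is congruent to a linear
combination of $g(y-\alpha)$, $g(y+\alpha)$ and $g(y-\beta)$, with
coefficients independent of~$y$. The square of $\sum_yg(y)\bz^y$ has only
even exponents modulo~$2$, so $\sum_yg(y)g(\gamma-y)$ is even for every unit
vector~$\gamma$. Thus $L_2(F)$ is even, and \eqref{eq:two} gives
$c\equiv1/g(0)\pmod{16}$.

For general $t$, use \eqref{eq:rec} with $x=\beta$ and
$S=\{\alpha,-\alpha\}$. The two terms of the sum over $S$ in the first line
are congruent by symmetry, and the case $S=\emptyset$ shows that
$\sum_yG(x,y)b_y\equiv M$. Hence
$\av F\equiv M\av{\si_\alpha\si_{-\alpha}}$ and $M(v,0)\equiv0$, so that
$L_1(F)\equiv\chi\,g(2\alpha)$, all modulo~$2$. Here $\chi\equiv c\equiv1$ by
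\eqref{eq:one}. The walks from $0$ to $2\alpha$ that leave the axis are paired
off by the half-turn about it. Consequently, $g(2\alpha)$ is congruent
modulo~$2$ to the coefficient of $z^2$ in
$$
\frac1{1-w(z+z^{-1})}=\frac{1+v^2}{(1-vz)(1-vz^{-1})},
$$
which is $v^2(1+v^2)/(1-v^2)\equiv v^2$. Thus $L_1(F)\equiv v^2\pmod2$, and
\eqref{eq:one} gives the assertion.
\end{proof}

\section{Coefficient extraction}\label{sec:extr}

Write $m'$ for the odd part of a positive integer~$m$, and put
$$
Y=\frac{v^2}{1-v^2},\qquad
\Psi=\sum_{m\ge1}\Big(m+\frac{m'-1}2\Big)v^{2m}.
$$
The parity of $(m'-1)/2$ is the regular paperfolding sequence. Since
$(1+v^2)^2\equiv(1-v^2)^2\pmod4$, we have
\begin{equation}\label{eq:w2}
w^2\equiv Y+Y^2=\sum_{m\ge1}mv^{2m}\pmod4.
\end{equation}

\begin{lemma}\label{lem:g0}
We have $g(0)\equiv1-2Y+8\Psi\pmod{16}$.
\end{lemma}

\begin{proof}
The generating functions for closed walks on $\Z$ and on $\Z^2$ are
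$g_1=\sum_n\binom{2n}nA_1^{2n}$ and $g_2=\sum_n\binom{2n}n^2A_1^{2n}$. The
$48$ symmetries of the cube act freely on the walks that use all three axes.
By inclusion--exclusion, $g(0)\equiv3g_2-3g_1+1\pmod{48}$.

For $n\ge1$ the number $\binom{2n}n$ is even, and it is divisible by $4$
unless $n$ is a power of~$2$, in which case it is twice an odd number. Also
$A_1^2\equiv w^2\pmod8$. Therefore
$$
g_1\equiv(1-4w^2)^{-1/2}=1+2Y,\qquad
g_2\equiv1+4\sum_{j\ge0}w^{2^{j+1}}\pmod{16}.
$$
Squaring $w^{2^j}\equiv w(v^{2^j})\pmod2$ gives
$w^{2^{j+1}}\equiv w(v^{2^j})^2\pmod4$. By \eqref{eq:w2}, the coefficient of
$v^{2m}$ in the last sum is thus congruent to $m+m/2+\dots+m'=2m-m'$
modulo~$4$. So that sum is congruent to $2\Psi-Y$ modulo~$4$, and
$g(0)\equiv1+12(2\Psi-Y)-6Y\pmod{16}$.
\end{proof}

\begin{theorem}\label{thm:16}
Let $n=n_0+2n_1+2^2n_2+\cdots$ be the binary expansion of $n\ge1$, and let
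$K$ be the least index with $n_K=1$. The coefficients in \eqref{eq:chi}
satisfy
$$
a_n\equiv\begin{cases}
6\pmod{16},&\text{if $n$ is odd},\\
6+8(n_1+n_{K+1})\pmod{16},&\text{if $n$ is even}.
\end{cases}
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:16}, Lemma~\ref{lem:g0} and \eqref{eq:A},
$$
\chi\equiv(1+2Y+4Y^2+8Y^3+8\Psi)(1+6w+4w^2)+8v^2w^3\pmod{16}.
$$The part that is odd in $v$ is congruent to
$$
6w(1+2Y)+8w(Y^2+v^2w^2)\equiv\frac{6v}{1-v^2}\pmod{16}.
$$
By \eqref{eq:w2}, the even part is congruent to
$$
1+2Y+4Y^2+8Y^3+8\Psi+(4+8Y)(Y+Y^2)\equiv1+6Y+8\Psi\pmod{16}.
$$
Hence
$$
\chi(v)\equiv1+\frac{6v}{1-v}+8\Psi\pmod{16}.
$$
For $n=2m$, the parities of $m$ and of $(m'-1)/2$ are $n_1$ and $n_{K+1}$.
\end{proof}

For $n\le12$ the theorem gives the residue $14$ exactly when $n=2,10,12$.
Indeed, $a_2=30$, $a_{10}=8306862$ and $a_{12}=182265822$.

\section{Odd moduli}\label{sec:odd}

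Modulo an odd prime, the substitutions
\begin{equation}\label{eq:uz}
u=\frac{1-v}{1+v},\qquad z=\frac{1-t}{1+t}
\end{equation}
are invertible. They lead to the expansion in which few spins are negative,
and there large cubical droplets obstruct algebraicity. In characteristic
zero, droplets were used by Luo and Tian \cite{LT1,LT2} to exclude
differential equations for the Ising model in a field.

For a finite set $A\subset\Z^d$, let $\partial A$ be the set of edges with
exactly one end in~$A$. We need the edge-isoperimetric inequality
\begin{equation}\label{eq:iso}
|\partial A|\ge2d\,|A|^{(d-1)/d},
\end{equation}
in which equality holds for non-empty $A$ exactly when $A$ is a cube. It is
a standard consequence of the Loomis--Whitney inequality \cite{LW} and the
inequality of the arithmetic and geometric means.

\begin{theorem}\label{thm:odd}
Let $d\ge2$. The magnetisation $M(v,t)$ of the Ising model on $\Z^d$ is
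algebraic modulo $m$ if and only if $m$ is a power of~$2$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:Ising} and (A), we must show that $M$ is
transcendental over $\F_p(v,t)$ for each odd prime~$p$. Classifying
configurations by their set $A$ of negative spins, we have
\begin{equation}\label{eq:rho}
\rho_B:=\frac{1-\av{\si_0}_B}2
=\frac{\sum_{0\in A\subseteq B}u^{|\partial A|}z^{|A|}}
{\sum_{A\subseteq B}u^{|\partial A|}z^{|A|}}\in\Z[u][[z]].
\end{equation}
In these variables $T_x=(1-zu^h)/(1+zu^h)$, where $h$ is the sum of the
neighbouring spins. Thus $T_x\equiv1\pmod z$. As in
Section~\ref{sec:Ising}, \eqref{eq:Callen} shows that each coefficient of
$z^n$ in $\rho_B$ is independent of $B$ for large~$B$. Let
$\rho=\sum_{j,n}r(j,n)u^jz^n$ be the limit.

By \eqref{eq:uz}, both $\F_p[t][[v]]$ and $\F_p[u][[z]]$ embed in
$\F_p[[v,z]]$. The images of $(1-M)/2$ and of $\rho$ coincide, because each
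is the $(v,z)$-adic limit of the rational functions~$\rho_B$. Since
$\F_p(v,t)=\F_p(u,z)$, it remains to show that $\rho$ is not algebraic
modulo~$p$.

Expand the denominator in \eqref{eq:rho} geometrically. Then $r(j,n)$ counts,
with sign $(-1)^l$, the tuples $(A_0,\dots,A_l)$ of non-empty subsets of a
large set $B$ with $0\in A_0$, $\sum|A_i|=n$ and $\sum|\partial A_i|=j$. By
\eqref{eq:iso} and strict concavity, such a tuple satisfies
$j\ge2d\,n^{(d-1)/d}$, with equality only if $l=0$ and $A_0$ is a cube. This
has two consequences.

\begin{enumerate}
\item[(i)] For each $j$, only finitely many $r(j,n)$ are non-zero.
\item[(ii)] For each $L\ge1$, we have $r(2dL^{d-1},L^d)=L^d$.
\end{enumerate}

Suppose that the operators $\Lambda_{\mathbf i}$ produce only $N$ series
modulo~$p$ from~$\rho$. Choose $L$ prime to $p$ and so large that $n=L^d$ has
at least $N+1$ more digits in base~$p$ than $j=2dL^{d-1}$. The number
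$r(j,n)$ is obtained by applying to $\rho$ the operators given by the
successive pairs of digits of $(j,n)$, starting from the right, and taking
the constant term. Consider the series reached just before each of the $N+1$
leading digits of $n$ is read. Two of them agree modulo~$p$. The digits of
$j$ in the block between them are all zero. Repeating this block therefore
gives infinitely many $n'$ with
$$
r(j,n')\equiv r(j,n)=L^d\not\equiv0\pmod p,
$$
contrary to~(i).
\end{proof}

\section{Further applications}\label{sec:further}

\subsection{The monomer--dimer model modulo powers of $2$}

For a finite subset $B$ of a periodic lattice, let $Z(B)$ be the generating
polynomial for the matchings within $B$, where each edge has weight~$v$. The
{\it monomer correlations} are the limits of $Z(B\setminus S)/Z(B)$ as $B$
exhausts the lattice. For $|S|=1$ one obtains the density of monomers.

\begin{theorem}
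On every periodic lattice, the monomer correlations exist in $\Z[[v]]$ and
are algebraic modulo every power of~$2$.
\end{theorem}

\begin{proof}
Take $\ep=0$, put $\av{\xi_S}_B=Z(B\setminus S)/Z(B)$ for $S\subseteq B$, and
let $h_x=\sum_{y\sim x}\xi_y$. Suppose that $x$ and its neighbours lie
in~$B$. The vertex $x$ is either unmatched or matched to a neighbour. Hence
$\av F_B=\av{\xi_x(1+vh_x)F}_B$ for all $F$ not involving~$\xi_x$. As $h_x$
is nilpotent, $T_x=(1+vh_x)^{-1}$ is a polynomial, and replacing $F$ by
$T_xF$ gives \eqref{eq:cond}. Since $T_x\equiv1\pmod v$, the limits exist as
in Section~\ref{sec:Ising}. Finally, $h_x^2\equiv0\pmod2$, so that
$T_x\equiv1+vh_x\pmod2$. Proposition~\ref{prop:method} and
Lemma~\ref{lem:CT} apply.
\end{proof}

\subsection{Coloured triangulations modulo arbitrary integers}

Let $h_n(q)\in\Z[q]$ be the sum of the chromatic polynomials of the rooted
planar triangulations with $n$ vertices, with the convention
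$h_2(q)=q(q-1)$. Tutte \cite{Tu} proved that
$H(q;x)=\sum_{n\ge2}h_n(q)x^n$ satisfies
$$
(qx+10H-6xH')H''+q(4-q)(20H-18xH'+9x^2H'')=2q^2(q-1)x.
$$
In \cite{KM}, high powers of the basic series are removed by a monic relation
that holds modulo the given prime power. A similar reduction works for the powers
of~$q$. The input is a theorem of Bernardi and Bousquet-M\'elou \cite{BBM},
which extends work of Tutte: {\it $H(q;x)$ is algebraic whenever
$q=2+2\cos(j\pi/N)$ with integers $0<j<N$.}

\begin{theorem}\label{thm:Tutte}
For all integers $q_0$ and $m\ge2$, the series $H(q_0;x)$ is congruent
modulo~$m$ to a series in $\Z[[x]]$ that is algebraic over $\mathbb Q(x)$. In
particular, it is algebraic modulo~$m$.
\end{theorem}

\begin{proof}
Define $U_0=0$, $U_1=1$ and $U_{N+1}=(q-2)U_N-U_{N-1}$. Then $U_N\in\Z[q]$ is
monic of degree $N-1$, and $U_N(2+2\cos\theta)=\sin N\theta/\sin\theta$. Its
roots are therefore the distinct numbers $q_j=2+2\cos(j\pi/N)$, $0<j<N$. The
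recurrence can be run backwards, so the sequence $U_N(q_0)$ is purely
periodic modulo~$m$. Choose $N\ge2$ with $U_N(q_0)\equiv0\pmod m$.

Let $r_n\in\Z[q]$ be the remainder of $h_n$ on division by~$U_N$. Then
$r_n(q_0)\equiv h_n(q_0)\pmod m$, and $r_n(q_j)=h_n(q_j)$ for $0<j<N$. By
Lagrange interpolation,
$$
\sum_nr_n(q_0)x^n=\sum_{0<j<N}H(q_j;x)
\prod_{\substack{0<i<N\\ i\ne j}}\frac{q_0-q_i}{q_j-q_i}.
$$
The left-hand side has integer coefficients, and the right-hand side is
algebraic. The last assertion follows from~(B).
\end{proof}

A rational $q_0$ with denominator prime to $m$ is congruent to an integer, so
the rational values examined in \cite{GJMP} are covered as well. For $q_0=5$
the numbers $U_N(5)$ are $1,3,8,21,55,144,377,\dots$ for $N=1,2,\dots$. The
equations modulo $7$, $11$ and $13$ reported in \cite[Sec.~2.1]{GJMP} thus
correspond to $N=4$, $5$ and~$7$.

\end{document}
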